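\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\OI}{\Omega_{\rm I}}
\newcommand{\OII}{\Omega_{\rm II}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Mixed Dirichlet--Neumann problems:\\ isospectrality without transplantation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Suppose that two flat drums with mixed Dirichlet--Neumann conditions have the
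same spectrum. Can the eigenfunctions of one be assembled from pieces of the
eigenfunctions of the other? We show that this may be impossible, already for
two plane pentagons. The pentagons are related by a first order differential
operator. We then construct isospectral tori with slits for which no such
differential relation exists either, even locally and for a single
eigenfunction. Their isospectrality comes from triality for $\mathfrak{so}(8)$.
\end{abstract}

{\small\noindent\textbf{Keywords:} Laplacian, Zaremba problem, isospectrality,
transplantation, triality.

\noindent\textbf{2020 Mathematics Subject Classification:} 58J53, 35P05, 35J25.}

\section{Introduction}

Let $\Omega$ be a bounded plane domain, or a flat torus with slits, and let its
boundary be divided into finitely many Dirichlet and Neumann segments. The
Laplacian is defined by the form $\int|\nabla u|^2$ on the functions in
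$H^1(\Omega)$ that vanish on the Dirichlet part. Two such problems are
\emph{isospectral} if their eigenvalues agree, multiplicities included. What
can cause two different problems to be isospectral?

For the Dirichlet problem in the plane, the setting of Kac's question \cite{K},
one cause is known. The drums of \cite{GWW,BCDS} consist of copies of a single
block, and an eigenfunction of one drum is obtained, block by block, as a linear
combination of pieces of an eigenfunction of the other. This is
\emph{transplantation} \cite{Bus,Ber}, the analytic form of Sunada's method
\cite{Sun}. Giraud and Thas \cite{GT} ask whether there are isospectral pairs
that are not transplantable.

Mixed conditions were brought into the subject by Jakobson, Levitin,
Nadirashvili and Polterovich \cite{JLNP}. They found domains whose spectrum
survives the swap of the two conditions, and asked for examples based on a
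different principle. Many more isospectral mixed problems have been found since
\cite{LPP,BPB,Her}. To our knowledge all of them are transplantable.

We show that for mixed problems transplantation is not the only cause. To make
the statement as strong as possible we use a very permissive definition. Call an
eigenfunction $v$ of one problem \emph{transplanted} from another problem if, on
some nonempty open set,
\begin{equation}\label{eq:def}\tag{$*$}
v=\sum_{j=1}^N D_j(u_j\circ g_j),
\end{equation}
where the $u_j$ are eigenfunctions of the other problem, the $g_j$ are Euclidean
isometries and the $D_j$ are constants. Call it \emph{differentially
transplanted} if \eqref{eq:def} holds with differential operators $D_j$ having
constant coefficients. Functions on a torus are lifted to the plane. In a
transplantable pair, every eigenfunction of either problem is transplanted from
the other.

In section~\ref{sec:plane} we give a convex and a non-convex pentagon that are
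isospectral, although the ground state of the second is not transplanted from
the first. In section~\ref{sec:tori} we consider a torus with two Dirichlet and
two Neumann slits, and prove that exchanging the lengths of the slits preserves
the spectrum. For generic parameters, no eigenfunction of either torus is even
differentially transplanted from the other. Section~\ref{sec:ext} contains
further planar pairs and some questions. Both constructions need both boundary
conditions, and we do not settle the question of \cite{GT} for the pure
Dirichlet problem.

We identify $\R^2$ with $\C$ and write $\partial=\partial/\partial z$,
$\db=\partial/\partial\bar z$, $\Delta=4\partial\db$.

\section{Plane domains that are isospectral but not transplantable}\label{sec:plane}

\subsection{Main example}

Fix $0<b<a$ and let $K$ be the quadrilateral with vertices
\[
O=0,\qquad A=a,\qquad B=a+ib,\qquad C=\tfrac12(1+i)(a+b).
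\]
Its angles are $\pi/4$, $\pi/2$, $3\pi/4$, $\pi/2$. Let $z^*=2a-\bar z$ be the
reflection in $AB$. We double $K$ in two ways (Figure~\ref{fig:pent}).

\medskip\noindent\textbf{Problem I.} The domain $\OI$ is the double of $K$
across $OA$, a square with one corner cut off. The condition is Dirichlet where
$\im z>0$ and Neumann where $\im z<0$.

\medskip\noindent\textbf{Problem II.} The domain $\OII$ is the double of $K$
across $AB$, a right triangle with a square removed at its apex. The condition
is Dirichlet on $CO$, $OA$, $BC^*$ and Neumann on $AO^*$, $O^*C^*$, $CB$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.15]
\draw[red,thick] (2,0)--(2,.8)--(1.4,1.4)--(0,0);
\draw[blue,thick,dashed] (2,0)--(2,-.8)--(1.4,-1.4)--(0,0);
\draw[dotted] (0,0)--(2,0);
\node[left] at (0,0) {$O$};\node[right] at (2,0) {$A$};
\node[right] at (2,.8) {$B$};\node[above] at (1.4,1.4) {$C$};
\begin{scope}[shift={(4,-.6)}]
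\draw[red,thick] (1.4,1.4)--(0,0)--(2,0) (2,.8)--(2.6,1.4);
\draw[blue,thick,dashed] (2,0)--(4,0)--(2.6,1.4) (2,.8)--(1.4,1.4);
\draw[dotted] (2,0)--(2,.8);
\node[below] at (0,0) {$O$};\node[below] at (2,0) {$A$};
\node[below] at (4,0) {$O^*$};\node[above] at (2,.9) {$B$};
\node[above] at (1.4,1.4) {$C$};\node[above] at (2.6,1.4) {$C^*$};
\end{scope}
\end{tikzpicture}
\caption{Problems I and II. Dirichlet segments are solid, Neumann segments are
dashed.}\label{fig:pent}
\end{figure}

\begin{thm}\label{thm:plane}
Problems {\rm I} and {\rm II} are isospectral. The first eigenfunction of
Problem {\rm II} is not transplanted from Problem {\rm I}. In particular, the
two problems are not transplantable, whatever block is used.
\end{thm}

\subsection{Proof of isospectrality by a first order operator}

We combine the two halves of an eigenfunction into one complex function and
apply $\partial$. The pairing of $D^*D$ with $DD^*$ is classical \cite{Dei}. It
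is used on flat surfaces in \cite{HK}, and boundary problems for gradients of
mixed eigenfunctions appear in \cite{AR}. Here we arrange that both $D^*D$ and
$DD^*$ are scalar mixed problems on plane domains.

For the moment let $K$ be any convex polygon. Number its sides
$\ell_1,\dots,\ell_n$ counterclockwise, and let $\theta_j$ be their directions.
The exterior angles are $\varepsilon_j=\theta_{j+1}-\theta_j\in(0,\pi)$, where
$\theta_{n+1}=\theta_1+2\pi$. Regard $L^2(K;\C)$ as a real Hilbert space. Given
\emph{labels} $\alpha_j\in\R$, which matter only modulo $\pi$, let $L_\alpha$ be
the operator defined by the form $\int_K|\nabla w|^2$ on
\[
V_\alpha=\{w\in H^1(K;\C):\ w\in e^{i\alpha_j}\R\text{ on }\ell_j\text{ for all }j\}.
\]

\begin{prop}\label{prop:shift}
Suppose that $\delta_j=\alpha_{j+1}-\alpha_j$ satisfies
$0\le\delta_j\le\varepsilon_j$ for all $j$, where $\alpha_{n+1}=\alpha_1+\pi$.
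Put $\beta_j=\alpha_j-\theta_j$. Then $L_\alpha$ and $L_\beta$ are isospectral,
and $\partial$ maps the eigenspaces of $L_\alpha$ onto those of $L_\beta$.
\end{prop}

\begin{proof}
Smooth functions vanishing near the vertices are dense in $V_\alpha$: truncate
the modulus, multiply by logarithmic cutoffs, and mollify after reflecting in
the sides. For such functions
\[
\int_K\bigl(|\partial w|^2-|\db w|^2\bigr)=\frac12\oint_{\partial K}\im(\bar w\,dw)=0 .
\]
Hence $\|\nabla w\|=2\|\partial w\|=2\|\db w\|$ on $V_\alpha$, and likewise on
$V_\beta$. The increments of $\alpha$ and of $\beta$ have modulus less than
$\pi$ and sums $\pi$ and $-\pi$. So neither space contains a nonzero constant.
By the Poincar\'e inequality, the operators
\[
D=2\partial\ \text{ on }V_\alpha,\qquad D'=-2\db\ \text{ on }V_\beta
\]
are closed and injective, with closed ranges. Moreover $L_\alpha=D^*D$ and
$L_\beta=D'^*D'$. For $w\in V_\alpha$ and $f\in V_\beta$ the form
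$w\bar f\,d\bar z$ is real on $\partial K$, so
\[
\langle Dw,f\rangle-\langle w,D'f\rangle=\re\Bigl(i\oint_{\partial K}w\bar f\,d\bar z\Bigr)=0 .
\]
Thus $D'\subset D^*$.

We claim that $D$ is onto. Let $f\in L^2$ be orthogonal to its range. Then $f$
is holomorphic in $K$. Rotate the domain and the values so that a given side is
real and $\alpha_j=\beta_j=0$ on it. Testing with
$w=\psi(z)+\overline{\psi(\bar z)}$ shows that the Schwarz reflection of $f$ is
weakly holomorphic across the side. Hence $f$ is holomorphic up to every open
side $\ell_j$, with values there in $e^{i\beta_j}\R$.

At the vertex between $\ell_j$ and $\ell_{j+1}$ take a Euclidean coordinate
$\zeta$ in which $\ell_{j+1}$ is $\arg\zeta=0$ and $\ell_j$ is
$\arg\zeta=\omega:=\pi-\varepsilon_j$. Put
$\mu_m=(\varepsilon_j-\delta_j+m\pi)/\omega$. The function
$e^{-i\beta_{j+1}}\zeta^{-\mu_0}f$ is real on both sides. Reflecting it in the
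variable $\zeta^{\pi/\omega}$ gives a Laurent expansion
\[
f=e^{i\beta_{j+1}}\sum_{m\in\Z}c_m\zeta^{\mu_m},\qquad c_m\in\R ,
\]
whose terms are orthogonal on each arc $|\zeta|=r$. Now $\mu_0\ge0$ and
$\mu_{-1}=-1-\delta_j/\omega\le-1$. Since $f\in L^2$, only terms with $m\ge0$
occur. Therefore $f\in V_\beta$ and $D'f=0$, so $f=0$.

The operator $D'$ is onto for the same reason. If $f$ is orthogonal to its
range, then $\bar f$ is holomorphic with labels $-\alpha_j$. The exponents are
now $(\delta_j+m\pi)/\omega$. They are nonnegative for $m\ge0$, and at most $-1$
for $m<0$ because $\delta_j\le\varepsilon_j$. So $f\in V_\alpha$ and $Df=0$,
whence $f=0$.

Thus $D^*$ is an injective extension of the surjective operator $D'$. It follows
that $D^*=D'$ and $L_\beta=DD^*$. As $D$ is bijective, it maps each eigenspace
of $D^*D$ onto the corresponding eigenspace of $DD^*$.
\end{proof}

Return to the quadrilateral $OABC$ and choose the labels as follows.
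\[
\begin{array}{c|cccc}
 & OA & AB & BC & CO\\ \hline
\theta & 0 & \pi/2 & 3\pi/4 & 5\pi/4\\
\alpha & -\pi/4 & 0 & 0 & 0\\
\beta+\pi/4 & 0 & -\pi/4 & -\pi/2 & -\pi
\end{array}
\]
The increments of $\alpha$ at $A,B,C,O$ are $\pi/4,0,0,3\pi/4$, and the exterior
angles are $\pi/2,\pi/4,\pi/2,3\pi/4$. So Proposition~\ref{prop:shift} applies.

For a real function $u$ on $\OI$ set $w(z)=u(\bar z)-iu(z)$, $z\in K$. The label
$-\pi/4$ says that the two halves of $u$ match on $OA$. The label $0$ says that
$u$ vanishes on the upper sides. Thus $L_\alpha$ is unitarily equivalent to
Problem~I. In the same way $w(z)=v(z^*)-iv(z)$ identifies Problem~II with
$L_{\beta+\pi/4}$: the halves of $v$ match on $AB$, and $v$ vanishes on $OA$,
$CO$ and $BC^*$. Multiplication by $e^{i\pi/4}$ takes $L_\beta$ to
$L_{\beta+\pi/4}$. This proves the first assertion of
Theorem~\ref{thm:plane}.\qed

\medskip\noindent\textbf{Remark.} The two pentagons have different angles, yet
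the corner sum in the heat invariant of \cite{LPP} equals $7\pi/6$ for both, as
it must.

\subsection{Proof that there is no transplantation}

Let $v>0$ be the first eigenfunction of Problem II. At $B$ the two conditions
meet at the angle $3\pi/2$. In polar coordinates at $B$, the function $v$ is a
series in $J_{m/3}(\sqrt\lambda\,r)\sin(m\phi/3)$ with $m$ odd. Its first
coefficient is positive, because $v>0$ and $\sin(\phi/3)>0$. Hence
\begin{equation}\label{eq:third}
v\sim c\,r^{1/3},\qquad c>0,
\end{equation}
along every interior ray to $B$.

For Problem I, the smallest positive exponent in the corresponding series is $1$
at $O$, $2$ at $C$ and $\bar C$, $4/3$ at $B$ and $\bar B$, and $1/2$ at $A$. So
every eigenfunction $u$ satisfies $u(z)=u(p)+O(|z-p|^{1/2})$ at each of these
six points $p$. Across the rest of the boundary it continues analytically by odd
or even reflection.

Suppose that \eqref{eq:def} holds near $z_0\in\OII$ with constants $D_j$. The
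images of the six points under the group generated by reflections in the sides
of $\OI$ form a countable set. Move $z_0$ slightly so that the segment $[z_0,B)$
misses the preimages of this set under all the $g_j$. The segment lies in
$\OII$, and we continue \eqref{eq:def} analytically along it. The continuation
of $u_j\circ g_j$ equals, up to signs, $u_j$ evaluated along a billiard
trajectory of finite length in $\OI$. At distance $r$ from the end, it therefore
equals a constant plus $O(r^{1/2})$. The same is then true of $v$, which
contradicts \eqref{eq:third}.\qed

\section{Tori isospectral with respect to an exchange of slits}\label{sec:tori}

\subsection{The example}

Let $\T=\C/(L_1\Z+iL_2\Z)$. Choose heights $h_1=0$ and $h_2=h\in(0,L_2/2)$, and
positive numbers $c_1,c_2,d_1,d_2$ with
\[
\max(d_1,d_2)<c_j<L_1/2-\max(d_1,d_2),\qquad j=1,2 .
\]
On the circle $\im z=h_j$ cut two slits of length $2d_j$. The slit centred at
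$c_j+ih_j$ carries the Dirichlet condition on both faces, and the slit centred
at $-c_j+ih_j$ carries the Neumann condition on both faces. Denote this problem
by $M(d_1,d_2)$; see Figure~\ref{fig:tori}.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.9]
\foreach \x/\p/\q in {0/.6/.25,6.8/.25/.6}{
\begin{scope}[shift={(\x,0)}]
\draw[gray] (-3,-.7) rectangle (3,1.7);
\draw[red,very thick] ({1-\p},0)--({1+\p},0) ({2-\q},.8)--({2+\q},.8);
\draw[blue,very thick,dashed] ({-1-\p},0)--({-1+\p},0) ({-2-\q},.8)--({-2+\q},.8);
\end{scope}}
\end{tikzpicture}
\caption{$M(d_1,d_2)$ and $M(d_2,d_1)$. Opposite sides of each rectangle are
identified.}\label{fig:tori}
\end{figure}

\begin{thm}\label{thm:tori}
The problems $M(d_1,d_2)$ and $M(d_2,d_1)$ are isospectral. If the numbers
$L_1,L_2,h,c_1,c_2,d_1,d_2$ are algebraically independent over $\mathbb Q$, then
no nonzero eigenfunction of either problem is differentially transplanted from
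the other.
\end{thm}

The proof of isospectrality does not construct an intertwining operator. We
expand the trace of the resolvent in waves scattered between the two circles
(sections~\ref{ss:double}--\ref{ss:slit}). An algebraic identity
(section~\ref{ss:tri}) then shows that each order of the expansion is unchanged
by the exchange.

\subsection{Doubling}\label{ss:double}

Let $P$ be the operator on $L^2(\T;\C^2)$ that acts on $(u,v)$ as the Laplacian
of $M(d_1,d_2)$ on $u$, and as the Laplacian with the two conditions swapped on
$v$. The map $z\mapsto-\bar z$ swaps the conditions, so the spectrum of $P$ is
that of $M(d_1,d_2)$ taken twice. Let $P_j$ be defined in the same way, keeping
only the union $S_j$ of the two slits at height $h_j$. Let $P_0$ be the operator
with no slits.

Put $I=[-d,d]\subset\T$. Let $Q_d$ be the scalar operator defined by the form
$\int|\nabla F|^2$ on the functions $F\in H^1(\T\setminus I)$ whose traces on
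the two faces of $I$ are opposite. Equivalently, the part of $F$ that is even
under $z\mapsto\bar z$ vanishes on $I$, and the odd part may jump. Let $Q_0$ be
the free operator $-\Delta$ on $\T$.

Write $\tau_\zeta F(z)=F(z+\zeta)$ and define unitary operators commuting with
$P_0$ by
\begin{gather*}
\Phi(u,v)(z)=\tfrac1{\sqrt2}\bigl(u(z)+v(z),\ u(\bar z)-v(\bar z)\bigr),\qquad
V_j=U_j\Phi,\\
U_j=\frac1{\sqrt2}
\begin{pmatrix}\tau_{c_j}&0\\0&\tau_{-c_j}\end{pmatrix}
\begin{pmatrix}1&1\\-1&1\end{pmatrix}
\begin{pmatrix}\tau_{ih_j}&0\\0&\tau_{-ih_j}\end{pmatrix}.
\end{gather*}
With $u^\pm(z)=\frac12\bigl(u(z+ih_j)\pm u(\bar z+ih_j)\bigr)$, and similarly
for $v$, we have
\[
V_j(u,v)=\bigl(\tau_{c_j}(u^++v^-),\ -\tau_{-c_j}(u^-+v^+)\bigr).
\]
A Dirichlet slit forces the even part to vanish, and a Neumann slit allows the
odd part to jump. Comparing form domains, we obtain
\begin{equation}\label{eq:Pj}
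V_jP_jV_j^{-1}=Q_{d_j}\oplus Q_{d_j}.
\end{equation}

For a $2\times2$ matrix $w$ let $\tilde w=(\tr w)1-w$ be its adjugate. The
operator $W=V_1V_2^{-1}=U_1U_2^{-1}$ does not depend on $d_1,d_2$. Its entries
are linear combinations of the commuting translations
$\tau_{\pm c_1\pm c_2\pm ih}$, and its determinant is $1$. Hence
\begin{equation}\label{eq:W}
W^{-1}=\tilde W .
\end{equation}

\subsection{A trace formula}

The following argument is a version of the relative trace formula for obstacles
\cite{HSW}. For $s>0$ put $R=(P+s)^{-1}$, $R_j=(P_j+s)^{-1}$ and
\[
T_j=(P_0+s)(R_0-R_j)(P_0+s):H^2\to H^{-2},\qquad j=1,2 .
\]
Then $R_j=R_0-R_0T_jR_0$. Differentiating this, with $dR_j/ds=-R_j^2$, gives
\begin{equation}\label{eq:dT}
dT_j/ds=T_jR_0^2T_j .
\end{equation}
The operator $T_j$ is symmetric and annihilates functions vanishing near $S_j$.
So $T_j=\chi_jT_j\chi_j$, where $\chi_1,\chi_2$ are cutoffs with disjoint
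supports and $\chi_j=1$ near $S_j$. Below, $R_0$ standing between $T_1$ and
$T_2$ always means $\chi_1R_0\chi_2$ or $\chi_2R_0\chi_1$. These have smooth
kernels. Their trace norms as maps $H^{-2}\to H^2$, and those of their
$s$-derivatives, are $O(e^{-c\sqrt s})$. The norms of $T_j$ and $dT_j/ds$ grow
at most polynomially. All the series below therefore converge for large $s$.

\begin{lem}\label{lem:trace}
Put $\rho_n(s)=\Tr\,(T_1R_0T_2R_0)^n$. For large $s$,
\[
\Tr\,(R-R_1-R_2+R_0)=-\sum_{n\ge1}\frac1n\,\frac{d\rho_n}{ds}.
\]
\end{lem}

\begin{proof}
Given $f\in L^2$, solve $\varphi_1=T_1R_0(f-\varphi_2)$,
$\varphi_2=T_2R_0(f-\varphi_1)$ by iteration, and put
$\psi=R_0(f-\varphi_1-\varphi_2)$. Away from the slits $(-\Delta+s)\psi=f$. With
$y=R_0(f-\varphi_2)$ we have $\chi_1y\in H^2$ and
\[
\psi=(1-\chi_1)y+R_1(P_0+s)\chi_1y .
\]
So near $S_1$ the function $\psi$ agrees with an element of the domain of $P_1$
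and solves the same equation. The same holds near $S_2$. Hence $\psi=Rf$, that
is,
\[
R-R_1-R_2+R_0=\sum_{m\ge2}(-1)^m\sum R_0T_{j_1}R_0\cdots T_{j_m}R_0 ,
\]
where the inner sum is over the two alternating sequences of $1$'s and $2$'s.
Take traces and use cyclicity. Since $dR_0/ds=-R_0^2$, the terms with $m=2n$
give the part of $-n^{-1}d\rho_n/ds$ in which a factor $R_0$ is differentiated.
By \eqref{eq:dT}, the terms with $m=2n+1$ give the part in which a factor $T_j$
is differentiated.
\end{proof}

Let $r_0=(Q_0+s)^{-1}$ and
$t_j=(Q_0+s)\bigl(r_0-(Q_{d_j}+s)^{-1}\bigr)(Q_0+s)$. By \eqref{eq:Pj} and
\eqref{eq:W},
\[
\rho_n=\Tr\,(t_1\,Wr_0\,t_2\,\tilde Wr_0)^n .
\]
The operator $Wr_0$ is convolution with a matrix function $\Gamma(z)$, and
$\tilde Wr_0$ is convolution with $\tilde\Gamma(z)$. The entries of $\Gamma$ are
combinations of translates, by $\pm c_1\pm c_2\pm ih$, of the Green function
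\[
\sum_{p\in2\pi\Z/L_1}e^{ipx}\,
\frac{\cosh\eta(L_2/2-y)}{2L_1\eta\sinh(\eta L_2/2)},
\qquad\eta=\sqrt{p^2+s},\quad0<y<L_2 .
\]
Each $e^{ipx\pm\eta y}$ is one of the plane waves
\[
e_\xi(z)=\exp\Bigl(\xi\bar z+\frac{sz}{4\xi}\Bigr),\qquad\xi\in\C\setminus\{0\},
\]
which satisfy $\Delta e_\xi=se_\xi$, $\db e_\xi=\xi e_\xi$ and
$e_\xi(-z)=e_{-\xi}(z)$. Thus, for $z,z'$ near the real axis,
\[
\Gamma(z-z')=\sum_\nu w_\nu\,e_{\xi_\nu}(z)\,e_{-\xi_\nu}(z'),
\]
with constant matrices $w_\nu=O(e^{-h\eta})$. The series converges absolutely
with all derivatives. Since $t_j$ is supported on $[-d_j,d_j]$, we can define
\[
k_j(\xi,\xi')=\langle t_je_{\xi'},e_{-\xi}\rangle ,
\]
where from now on the pairing is bilinear. This function is continuous in
$(\xi,\xi')$, and
\begin{multline}\label{eq:rho}
\rho_n=\sum_{\nu_1,\dots,\nu_{2n}}
\tr\bigl(w_{\nu_1}\tilde w_{\nu_2}\cdots w_{\nu_{2n-1}}\tilde w_{\nu_{2n}}\bigr)\\
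\times k_2(\xi_{\nu_1},\xi_{\nu_2})\,k_1(\xi_{\nu_2},\xi_{\nu_3})\cdots
k_2(\xi_{\nu_{2n-1}},\xi_{\nu_{2n}})\,k_1(\xi_{\nu_{2n}},\xi_{\nu_1}).
\end{multline}
Exchanging $d_1$ and $d_2$ exchanges $k_1$ and $k_2$. After a cyclic shift of
the indices, this is the same as replacing every $w_\nu$ by $\tilde w_\nu$.

\subsection{Scattering by one slit}\label{ss:slit}

A slit has two tips, and this forces $k_j$ to be an integrable kernel in the
sense of \cite{IIKS}. Identities of this kind for multivalued solutions of the
Helmholtz equation go back to \cite{SMJ}. Write $[f,f']=\det(f,f')$ for
$f,f'\in\C^2$.

\begin{lem}\label{lem:slit}
There are functions $f_j:\C\setminus\{0\}\to\C^2$ such that
\[
k_j(\xi,\xi')=\frac{[f_j(\xi),f_j(\xi')]}{\xi-\xi'},\qquad\xi\ne\xi' .
\]
\end{lem}

\begin{proof}
Drop the index $j$. The scattered wave $p_\xi=-r_0te_\xi$ solves
$\Delta p_\xi=sp_\xi$ on $\T\setminus I$. As in the proof of
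Lemma~\ref{lem:trace}, $F_\xi=e_\xi+p_\xi$ agrees near $I$ with an element of
the domain of $Q_d$. Hence its analytic continuation across the open slit is
$-F_\xi$. By symmetry, $F_{-\xi}(z)=F_\xi(-z)$.

Let $\gamma$ be a contour around $I$. For solutions $F,G$ of $\Delta F=sF$
defined near $\gamma$ put
\[
\{F,G\}=\oint_\gamma(F\partial_nG-G\partial_nF)\,|dz|
=-2i\oint_\gamma(F\,\partial G\,dz+G\,\db F\,d\bar z).
\]
The bracket is antisymmetric, whereas
\begin{equation}\label{eq:stress}
\{F,\db G\}=-2i\oint_\gamma\Bigl(\frac s4FG\,dz+\db F\,\db G\,d\bar z\Bigr)
\end{equation}
is symmetric in $F$ and $G$. The integrands in $dz,d\bar z$ are closed forms.

By Green's formula, $\{e_\xi,p_{\xi'}\}=\langle te_{\xi'},e_\xi\rangle$, which
is symmetric in $\xi,\xi'$. Also $\{e_\xi,\db e_{\xi'}\}=0$ by Green's formula
inside $\gamma$, and $\{p_\xi,\db p_{\xi'}\}=0$ by Green's formula on the rest
of the torus. Therefore
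\[
\{F_\xi,\db F_{\xi'}\}=\{p_{\xi'},\db e_\xi\}+\{p_\xi,\db e_{\xi'}\}
=-(\xi+\xi')\langle te_{\xi'},e_\xi\rangle .
\]

We now compute the left side from \eqref{eq:stress}. Both factors change sign
across the open slit, so the integrand is smooth there, and $\gamma$ can be
replaced by two small circles around the tips. Near $z=d$ the function $F_\xi$
has finite energy and is a series in $I_{|m|}(\sqrt s\,r)e^{im\phi}$,
$m\in\Z+\frac12$, where $I_{|m|}$ is the modified Bessel function. Hence
\[
F_\xi=O(r^{1/2}),\qquad\db F_\xi=a(\xi)(\bar z-d)^{-1/2}+O(r^{1/2})
\]
for some $a(\xi)$, and this tip contributes $-4\pi a(\xi)a(\xi')$. The map
$z\mapsto-z$ pulls the integrand back to minus the integrand for $(-\xi,-\xi')$.
So the other tip contributes $4\pi a(-\xi)a(-\xi')$, and
\[
(\xi+\xi')\langle te_{\xi'},e_\xi\rangle=4\pi\bigl(a(\xi)a(\xi')-a(-\xi)a(-\xi')\bigr).
\]
Replace $\xi$ by $-\xi$ and take $f(\xi)=2\sqrt\pi\,(a(\xi),a(-\xi))$.
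\end{proof}

\subsection{Proof of isospectrality by triality}\label{ss:tri}

The individual terms of \eqref{eq:rho} change when $w_\nu$ is replaced by
$\tilde w_\nu$. We show that their sum over all orderings does not.

\begin{prop}\label{prop:tri}
Let $m=2n$. For $1\le i\le m$ let $w_i$ be $2\times2$ matrices, $f_i,g_i\in\C^2$,
and let $\xi_i\in\C$ be distinct. Then
\[
S=\sum_{\sigma\in\mathfrak S_m}
\tr\bigl(w_{\sigma1}\tilde w_{\sigma2}\cdots\tilde w_{\sigma m}\bigr)
\frac{[g_{\sigma1},g_{\sigma2}]}{\xi_{\sigma1}-\xi_{\sigma2}}\,
\frac{[f_{\sigma2},f_{\sigma3}]}{\xi_{\sigma2}-\xi_{\sigma3}}\cdots
\frac{[f_{\sigma m},f_{\sigma1}]}{\xi_{\sigma m}-\xi_{\sigma1}}
\]
is unchanged when every $w_i$ is replaced by $\tilde w_i$.
\end{prop}

\begin{proof}
\emph{Step 1.} For square matrices $N_1,\dots,N_m$, $m\ge2$, define the sum over
cyclic orderings
\[
C_m(N_1,\dots,N_m)=\frac1m\sum_{\sigma\in\mathfrak S_m}
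\frac{\tr(N_{\sigma1}\cdots N_{\sigma m})}
{(\xi_{\sigma1}-\xi_{\sigma2})\cdots(\xi_{\sigma m}-\xi_{\sigma1})}.
\]
Inserting $1$ between consecutive indices $i,j$ of a cyclic ordering of
$2,\dots,m$ multiplies the scalar weight by
$(\xi_1-\xi_j)^{-1}-(\xi_1-\xi_i)^{-1}$. So for $m\ge3$
\[
C_m(N_1,\dots,N_m)=\sum_{j=2}^m
\frac{C_{m-1}(N_2,\dots,N_1N_j-N_jN_1,\dots,N_m)}{\xi_1-\xi_j},
\]
where the commutator replaces $N_j$ and $C_{m-1}$ uses $\xi_2,\dots,\xi_m$. This
is the Ward identity for current algebras \cite{FZ}; compare \cite{DDM}. Since
$C_2=-\tr(N_1N_2)/(\xi_1-\xi_2)^2$, induction shows that $C_m$ is invariant
under any automorphism of a matrix Lie algebra containing the $N_i$ that
preserves the form $\tr(NN')$.

\emph{Step 2.} For $2\times2$ matrices $x,w$ and traceless $2\times2$ matrices
$A,B,C,D$, consider the $8\times8$ matrices
\begin{gather*}
N(x\otimes w)=\begin{pmatrix}0&x\otimes w\\ \tilde x\otimes\tilde w&0\end{pmatrix},\\
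Z(A,B,C,D)=\diag\,(A\otimes1+1\otimes C,\ B\otimes1+1\otimes D).
\end{gather*}
They span a space $\mathfrak g$ of dimension $16+12$. Commutators of the $Z$'s
are computed componentwise. Taking the adjugate reverses products and negates
traceless matrices, so
\begin{equation}\label{eq:ZN}
ZN(x\otimes w)-N(x\otimes w)Z=N\bigl((Ax-xB)\otimes w+x\otimes(Cw-wD)\bigr).
\end{equation}
For $N=N(x\otimes w)$ and $N'=N(x'\otimes w')$, split the following products
into scalar and traceless parts:
\[
x\tilde x'=\alpha+A,\qquad\tilde xx'=\alpha+B,\qquad
w\tilde w'=\beta+C,\qquad\tilde ww'=\beta+D .
\]
Then $x'\tilde x=\alpha-A$, and similarly for the other three. Hence
\begin{equation}\label{eq:NN}
NN'-N'N=2Z(\beta A,\beta B,\alpha C,\alpha D),\qquad\tr(NN')=8\alpha\beta .
\end{equation}
So $\mathfrak g$ is a Lie algebra. Define a linear involution $\Theta$ of
$\mathfrak g$ by
\[
\Theta N(x\otimes w)=N(x\otimes\tilde w),\qquad\Theta Z(A,B,C,D)=Z(A,B,D,C).
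\]
It respects \eqref{eq:ZN}, because the adjugate of $Cw-wD$ is
$D\tilde w-\tilde wC$. It respects \eqref{eq:NN}, because replacing $w,w'$ by
their adjugates fixes $\beta$ and interchanges $C$ and $D$. Finally $\tr(ZN)=0$
and $\tr(ZZ')=2\tr(AA'+BB'+CC'+DD')$. Thus $\Theta$ is an automorphism
preserving the trace form. (The algebra $\mathfrak g$ is $\mathfrak{so}(8,\C)$,
and $\Theta$ is one of the outer automorphisms of Cartan's triality.)

\emph{Step 3.} Let $x_i$ be the matrix of $v\mapsto[g_i,v]f_i$. Then
$\tilde x_iv=-[f_i,v]g_i$, so
\[
\tr(x_1\tilde x_2\cdots\tilde x_m)=(-1)^n[g_1,g_2][f_2,f_3]\cdots[f_m,f_1].
\]
Put $N_i=N(x_i\otimes w_i)$. Then $\tr(N_1\cdots N_m)$ is the sum of
$\tr(x_1\tilde x_2\cdots\tilde x_m)\tr(w_1\tilde w_2\cdots\tilde w_m)$ and the
same expression with the indices shifted cyclically by one. Hence
\[
m\,C_m(N_1,\dots,N_m)=2(-1)^nS .
\]
Replacing $w_i$ by $\tilde w_i$ replaces $N_i$ by $\Theta N_i$, and Step 1
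completes the proof.
\end{proof}

Symmetrize the summand of \eqref{eq:rho} over $\nu_1,\dots,\nu_{2n}$. By
Lemma~\ref{lem:slit} and Proposition~\ref{prop:tri}, the result is invariant
under $w_\nu\mapsto\tilde w_\nu$ when the points $\xi_{\nu_i}$ are distinct. By
continuity of $k_1$ and $k_2$, it is invariant also when some of them coincide.
So every $\rho_n(s)$ is the same for $M(d_1,d_2)$ and $M(d_2,d_1)$. By
Lemma~\ref{lem:trace}, so is $\Tr\,(R-R_1-R_2+R_0)$ for large $s$.

Subtract the values at $s$ and $s'$. Each resolvent is Hilbert--Schmidt, by
Neumann bracketing with rectangles. So $R(s)-R(s')=(s'-s)R(s)R(s')$ is trace
class, and likewise for each $R_j$. By \eqref{eq:Pj}, the spectrum of
$P_1\oplus P_2$ is symmetric in $d_1,d_2$. Consequently the sum
\[
\sum_k\frac1{(\lambda_k+s)(\lambda_k+s')}
\]
over the eigenvalues of $P$ is the same for the two problems. Its poles and
residues as a function of $s$ determine the eigenvalues and their
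multiplicities. This proves the first assertion of Theorem~\ref{thm:tori}.\qed

\subsection{Proof that there is no differential transplantation}

We work in the plane. The countable set
\[
\Sigma=\{\pm c_j\pm d_j:\ j=1,2\}+L_1\Z+i(h\Z+L_2\Z)
\]
contains the tips of the slits of $M(d_1,d_2)$. It is invariant under
reflections in the lines carrying the slits. An eigenfunction of $M(d_1,d_2)$
continues across a slit by odd or even reflection, so all its analytic
continuations are regular outside $\Sigma$.

The points $p_-=c_1+d_2$ and $p_+=-c_1-d_2$ are tips of a Dirichlet and a
Neumann slit of $M(d_2,d_1)$. We claim that no isometry maps both into $\Sigma$.
Otherwise $X^2+Y^2=4(c_1+d_2)^2$ for some difference $X+iY$ of points of
$\Sigma$. By algebraic independence, $Y=0$ and $X=\pm2(c_1+d_2)$ as linear forms
in the parameters. But if $X$ involves both $c_1$ and $d_2$, then it also
involves $c_2$. This proves the claim.

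Let $q_-$ and $q_+$ be tips of a Dirichlet and a Neumann slit of $M(d_2,d_1)$ on
the line $\im z=h$. Suppose that an eigenfunction $v$ of $M(d_2,d_1)$ satisfies
\eqref{eq:def}. After continuation along a generic path, we may assume that
\eqref{eq:def} holds near a point $z_0$ with $0<\im z_0<h$, the terms on the
right being continuations of the original ones. We may also assume that the
segments from $z_0$ to $p_\pm$ and $q_\pm$ meet the sets $g_j^{-1}\Sigma$ at
most at these four endpoints.

For such an endpoint $p$, let $\mu_p$ denote continuation along the segment,
once around a sufficiently small circle about $p$, and back. If
$p\notin g_j^{-1}\Sigma$, then $\mu_p$ fixes every continuation of the $j$th
term of \eqref{eq:def}. By the claim, the operator
\[
E=(\mu_{p_+}-1)(\mu_{q_-}-1)(\mu_{p_-}-1)
\]
annihilates every term. Hence $Ev=0$.

Put $v_1(z)=v(\bar z)$ and $v_2(z)=v(\bar z+2ih)$ on the strip $0<\im z<h$.
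Since $h<L_2/2$, the function $v_1$ is regular across the upper edge of the
strip, and $v_2$ is regular across the lower edge. The reflection principle
gives
\[
\mu_{p_\pm}v=\pm v_1,\qquad\mu_{p_\pm}v_2=v_2,\qquad
\mu_{q_\pm}v=\pm v_2,\qquad\mu_{q_\pm}v_1=v_1 .
\]
The three factors of $E$ therefore take $v$ successively to $-v-v_1$, to
$v+v_2$, and to $v_1-v$. So $v=v_1$. Applying $\mu_{q_\pm}-1$ to this equality
gives $v=v_2$ and $v=-v_2$, whence $v=0$. The hypotheses are symmetric in $d_1$
and $d_2$, so Theorem~\ref{thm:tori} is proved.\qed

\section{Generalizations and open questions}\label{sec:ext}

\subsection{More planar pairs}

Suppose that all labels on a convex polygon are multiples of $\pi/2$, except for
one side on which the label is an odd multiple of $\pi/4$. As in
section~\ref{sec:plane}, $L_\alpha$ is then a mixed problem on the double of the
polygon across that side. Proposition~\ref{prop:shift} gives a planar
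isospectral pair whenever both $\alpha$ and $\beta$ have this form, up to adding
a constant.

For example, let $K$ be a rectangle with two opposite corners cut off by
segments $\ell,\ell'$ at $45^\circ$ to its sides. Take $\delta_j=\varepsilon_j$
at the two ends of $\ell$ and at one of the right angles, and $\delta_j=0$ at
the other vertices. The exceptional side is $\ell$ for $\alpha$ and $\ell'$ for
$\beta$. This gives a four-parameter family of isospectral mixed problems on the
doubles of $K$ across $\ell$ and across $\ell'$.

\subsection{What remains open}

Each of our examples has a reflection that swaps its Dirichlet and Neumann
parts. They therefore give no new nontrivial decompositions in the sense of
\cite{JLNP}. Is there a domain that is isospectral to its own swap without being
transplantable to it?

The pentagons are differentially transplantable, and the tori are not planar.
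Are there isospectral mixed problems on bounded connected plane domains with no
relation of the form \eqref{eq:def}? Finally, are two connected plane polygons
with the same Dirichlet spectrum always transplantable? By
Theorem~\ref{thm:plane}, a proof of this would have to use the absence of
Neumann segments.

\begin{thebibliography}{BCDS}\small
\bibitem[AR]{AR} N. Aldeghi, J. Rohleder, On the first eigenvalue and
eigenfunction of the Laplacian with mixed boundary conditions, arXiv:2403.17717.
\bibitem[BPB]{BPB} R. Band, O. Parzanchevski, G. Ben-Shach, The isospectral
fruits of representation theory: quantum graphs and drums, J. Phys. A 42 (2009),
175202.
\bibitem[Ber]{Ber} P. B\'erard, Transplantation et isospectralit\'e I, Math.
Ann. 292 (1992), 547--559.
\bibitem[Bus]{Bus} P. Buser, Isospectral Riemann surfaces, Ann. Inst. Fourier 36
(1986), 167--192.
\bibitem[BCDS]{BCDS} P. Buser, J. Conway, P. Doyle, K.-D. Semmler, Some planar
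isospectral domains, Internat. Math. Res. Notices (1994), 391--400.
\bibitem[Dei]{Dei} P. Deift, Applications of a commutation formula, Duke Math.
J. 45 (1978), 267--310.
\bibitem[DDM]{DDM} V. Del Duca, L. Dixon, F. Maltoni, New color decompositions
for gauge amplitudes at tree and loop level, Nuclear Phys. B 571 (2000), 51--70.
\bibitem[FZ]{FZ} I. Frenkel, Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, Duke Math. J. 66 (1992),
123--168.
\bibitem[GT]{GT} O. Giraud, K. Thas, Hearing shapes of drums: mathematical and
physical aspects of isospectrality, Rev. Modern Phys. 82 (2010), 2213--2255.
\bibitem[GWW]{GWW} C. Gordon, D. Webb, S. Wolpert, Isospectral plane domains and
surfaces via Riemannian orbifolds, Invent. Math. 110 (1992), 1--22.
\bibitem[HSW]{HSW} F. Hanisch, A. Strohmaier, A. Waters, A relative trace
formula for obstacle scattering, arXiv:2002.07291.
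\bibitem[Her]{Her} P. Herbrich, On inaudible properties of broken drums:
isospectrality with mixed Dirichlet--Neumann boundary conditions,
arXiv:1111.6789.
\bibitem[HK]{HK} L. Hillairet, A. Kokotov, DtN isospectrality, flat metrics with
non-trivial holonomy and comparison formula for determinants of Laplacian,
arXiv:1511.04774.
\bibitem[IIKS]{IIKS} A. Its, A. Izergin, V. Korepin, N. Slavnov, Differential
equations for quantum correlation functions, Internat. J. Modern Phys. B 4
(1990), 1003--1037.
\bibitem[JLNP]{JLNP} D. Jakobson, M. Levitin, N. Nadirashvili, I. Polterovich,
Spectral problems with mixed Dirichlet--Neumann boundary conditions:
isospectrality and beyond, J. Comput. Appl. Math. 194 (2006), 141--155.
\bibitem[K]{K} M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly 73
(1966), 1--23.
\bibitem[LPP]{LPP} M. Levitin, L. Parnovski, I. Polterovich, Isospectral domains
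with mixed boundary conditions, J. Phys. A 39 (2006), 2073--2082; corrected
version arXiv:math/0510505.
\bibitem[SMJ]{SMJ} M. Sato, T. Miwa, M. Jimbo, Holonomic quantum fields III,
Publ. Res. Inst. Math. Sci. 15 (1979), 577--629.
\bibitem[Sun]{Sun} T. Sunada, Riemannian coverings and isospectral manifolds,
Ann. of Math. 121 (1985), 169--186.
\end{thebibliography}
\end{document}
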